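\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\RRS}{\mathrm{RRS}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\lose}{\mathrm{lose}}
\newcommand{\pos}[1]{[#1]_+}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Beyond Round Robin:\\ Reconciling Fair Shares and Efficiency in Public Decision Making}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In public decision making, a group settles several issues at once, and each decision may benefit many of its members. Conitzer, Freeman, and Shah (2017) studied three requirements for this setting: the \emph{round robin share}, \emph{proportionality up to one issue}, and \emph{Pareto optimality}. They proved that any two are compatible and asked whether all three are.

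We show that they are. We define the \emph{safe share}, a utility threshold that implies proportionality up to one issue and is preserved by Pareto improvements. We then prove that every agent can receive the larger of her safe share and her round robin share. A two-stage rule built on these quotas satisfies all three requirements.

The result holds for unequal entitlements and under arbitrary matroid constraints. An outcome meeting all quotas can be found in polynomial time. Adding Pareto optimality is NP-hard, already for two agents who divide private goods.
\end{abstract}

\section{Introduction}

Suppose that the members of a group have to settle a list of issues, choosing one alternative for each. They might be flatmates planning their year, or parties drafting a coalition agreement. On a single issue somebody may have to lose. Over many issues, everyone can expect a fair part of the decisions to go their way.

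This problem is called \emph{public decision making} \citep{CFS17}. It contains the division of indivisible private goods, where each issue asks who receives one good. The ideal is \emph{proportionality}: each of the $n$ agents obtains a $1/n$ fraction of the utility she would have as a dictator. Since this is not always possible, \citet{CFS17} proposed relaxations. \emph{Proportionality up to one issue} (Prop1) asks that each agent could reach her proportional share by changing one decision. The \emph{round robin share} (RRS) is the utility she is sure to get if the agents take turns deciding issues and she goes last.

Any two of RRS, Prop1, and Pareto optimality (PO) can be achieved together \citep{CFS17}. Round robin satisfies RRS and Prop1. A leximin rule satisfies RRS and PO, along with a $1/2$-approximation of Prop1. Maximum Nash welfare satisfies Prop1 and PO, along with a $1/n$-approximation of RRS, which is tight up to a logarithmic factor. \citeauthor{CFS17} call it ``an important open question'' whether all three can be satisfied at once.

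\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & Ann's option & Bob's option & Compromise\\
\midrule
Issue $1$ & $(6,0)$ & $(0,6)$ & $(5,5)$\\
Each of issues $2,\dots,9$ & $(1,0)$ & $(0,1)$ & \\
\bottomrule
\end{tabular}
\caption{Utilities of (Ann, Bob). A Pareto improvement can destroy Prop1.}
\label{tab:intro}
\end{table}

Table~\ref{tab:intro} shows why one cannot just improve on the round robin outcome. Both agents have proportional share $7$ and round robin share $4$. If Bob starts, round robin yields the utilities $(4,10)$. Now choose the compromise on issue~$1$ and let Bob decide everything else. The new utilities $(5,13)$ are better for both agents, and they are Pareto optimal. Yet no single change takes Ann above $6$, so Prop1 is lost. The difficulty is that Prop1 depends on how an agent's utility is spread over the issues, and not only on its total.

Later work has strengthened individual pairs of these properties. For private goods, Prop1 and PO can be achieved in polynomial time \citep{BK19}, even with unequal entitlements \citep{AMS20}. \citet{FMS18} studied public goods under matroid constraints, and \citet{GKM21} proved the above guarantees of Nash welfare for selecting a fixed number of public goods. Recent existence results for the core and its relaxations \citep{BGP26,Sko26} protect groups of agents but do not address RRS. As far as we know, the original question has remained open.

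Our approach has parallels in the study of \emph{overrepresentation} in multi-winner voting by \citet{BLMNP26}. Two of their devices resemble ours. The first is a \emph{composite} rule, which begins by serving as many agents as possible and only then compares welfare. The second is \emph{elimination}: start with everything, and delete whatever puts a group above its quota. We use elimination to keep the agents who rely on RRS from taking too many early turns. For the other agents we need a new quota, which limits how much the rest of the group may take from them.

Our results are as follows.
\begin{itemize}
\item We define the \emph{safe share} and prove that every outcome giving an agent this much utility is Prop1 for her (Section~\ref{sec:safe}). In Table~\ref{tab:intro}, both safe shares equal $56/9$.
\item We give a polynomial-time procedure under which each agent receives the larger of her safe share and her round robin share (Section~\ref{sec:quotas}).
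\item We obtain a composite rule that satisfies RRS, Prop1, and PO, answering the question of \citet{CFS17}. The theorem covers unequal entitlements and all matroid constraints (Section~\ref{sec:combining}).
\item We identify two limits. PO cannot be strengthened to fractional PO, and finding an outcome with RRS and PO is NP-hard even for two agents and private goods (Section~\ref{sec:limits}).
\end{itemize}

Some ingredients have precedents in the division of private goods. The closest relative of the safe share is the minimum EFX share of \citet{CGRSV23}, a feasible threshold that implies Prop1 in that setting. Working with turns rather than items follows \citet{BL16}, and \citet{CSS21} connect such picking sequences to apportionment. Our main lemma compares the entitlement an agent needs after winning a turn with the one she needs after losing it. This style of reasoning comes from bidding games \citep{LLPSU99}, which \citet{BEF21} used to guarantee other shares.

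\section{Model and Axioms}\label{sec:model}

We write $[\ell]=\{1,\dots,\ell\}$ and $\pos{x}=\max\{x,0\}$.

\subsection{Public Decision Making}

Let $N=[n]$ be the set of \emph{agents}. A finite set $E$ of \emph{alternatives} is partitioned into $m\geq1$ \emph{issues}. An \emph{outcome} is a set $W\subseteq E$ with exactly one alternative from each issue. Agent $i$ has a utility $u_i(a)\geq0$ for each $a\in E$, and $u_i(W)=\sum_{a\in W}u_i(a)$. She also has an \emph{entitlement} $b_i>0$, where $\sum_{i\in N}b_i=1$. The model of \citet{CFS17} is the case $b_i=1/n$. In statements about running time, all numbers are rational.

Our proofs allow the outcomes to be the bases of any matroid of rank $m$ on $E$, given by an independence oracle. This includes the election of a committee of size $m$. A set is \emph{independent} if some outcome contains it. We use two facts, both immediate in the case of issues.
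\begin{itemize}
\item[(M1)] If $I$ and $J$ are independent and $|I|<|J|$, then $I\cup\{a\}$ is independent for some $a\in J\setminus I$.
\item[(M2)] For all outcomes $G$ and $W$, there is a bijection $\pi\colon G\to W$ such that $(W\setminus\{\pi(a)\})\cup\{a\}$ is an outcome for every $a\in G$ \citep{Bru69}.
\end{itemize}

\subsection{Fairness and Efficiency}

A \emph{value sequence} is a finite nonincreasing sequence $v$ of nonnegative numbers. Its total is denoted by $R(v)$. For each agent $i$, fix an outcome $G_i$ that maximizes $u_i$. Her value sequence $v_i(1)\geq\dots\geq v_i(m)$ lists her utilities for the alternatives in $G_i$. Her \emph{proportional share} and her \emph{round robin share} are
\[
\Prop_i=b_iR(v_i)\qquad\text{and}\qquad \RRS_i=\sum_{j=1}^{\floor{b_im}}v_i\bigl(\ceil{j/b_i}\bigr).
\]
For equal entitlements, the latter is $v_i(n)+v_i(2n)+\cdots$, as in the original definition.

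\begin{definition}
An outcome $W$ satisfies
\begin{itemize}
\item \emph{RRS} if $u_i(W)\geq\RRS_i$ for all $i\in N$;
\item \emph{Prop1 for agent $i$} if some outcome $W'$ with $|W'\setminus W|\leq1$ has $u_i(W')\geq\Prop_i$, and \emph{Prop1} if this holds for all agents;
\item \emph{PO} if no outcome is at least as good for all agents and strictly better for one.
\end{itemize}
\end{definition}

\subsection{Schedules}

A \emph{schedule} is a partition $(T_i)_{i\in N}$ of the \emph{turns} $1,\dots,m$, where parts may be empty. It produces an outcome as follows. We start from the empty set. At each turn $t\in T_i$, agent $i$ adds her favorite among the unchosen alternatives that keep the set independent.

\begin{observation}\label{obs:schedule}
The outcome $W$ produced by a schedule satisfies $u_i(W)\geq\sum_{t\in T_i}v_i(t)$ for all $i\in N$.
\end{observation}

\begin{proof}
Before turn $t\in T_i$, the chosen set has size $t-1$. By (M1), one of the $t$ best alternatives of $G_i$ can be added to it. So agent $i$ adds an alternative worth at least $v_i(t)$. The choices of the other agents have nonnegative utility for her.
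\end{proof}

\section{Certifying Proportionality up to One Issue}\label{sec:safe}

We look for a utility threshold that implies Prop1 however the utility is composed. The proportional share does so, but it cannot always be met. The round robin share can always be met, but Table~\ref{tab:intro} shows that it may be too small.

To find a threshold with both properties, imagine lowering every entry of an agent's value sequence by the same amount, stopping each entry at zero, until only her proportional share remains. If she ends up below that share, then she must have lost more than this amount on some issue.

\begin{definition}
Let $v$ be a value sequence and $b\in[0,1]$. The \emph{level} and the \emph{safe share} are
\[
\lambda(v,b)=\min\Bigl\{\mu\geq0:\sum_t\pos{v(t)-\mu}\leq bR(v)\Bigr\}
\qquad\text{and}\qquad
s(v,b)=bR(v)-\lambda(v,b).
\]
The safe share of agent $i$ is $s_i=s(v_i,b_i)$.
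\end{definition}

The sum in this definition is continuous and nonincreasing in $\mu$, and it equals $R(v)$ at $\mu=0$. Hence $\lambda=\lambda(v,b)$ satisfies
\begin{equation}\label{eq:level}
\sum_t\pos{v(t)-\lambda}=bR(v)\qquad\text{and}\qquad\sum_t\min\{v(t),\lambda\}=(1-b)R(v).
\end{equation}
Moreover, $s(v,b)$ is nondecreasing in $b$, with $s(v,0)\leq0$ and $s(v,1)=R(v)$. Writing $V_j=v(1)+\dots+v(j)$ and $V_0=0$, we have
\begin{equation}\label{eq:prefix}
\sum_t\pos{v(t)-\mu}=\max_{j\geq0}\,(V_j-j\mu).
\end{equation}
For a nonempty sequence this gives $\lambda(v,b)=\max_{j\geq1}(V_j-bR(v))/j$, so the safe share is easy to compute.

The safe share can be read as an upper quota for everyone else. Of the agent's ideal utility $R(v)$, the others may take away their proportional part $(1-b)R(v)$ and at most one level more.

\begin{example}
In Table~\ref{tab:intro}, the level solves $14-9\lambda=7$. Thus $s_i=7-7/9=56/9$, which exceeds $\RRS_i=4$. For $v_i=(1,1)$ and $b_i=1/2$, we instead have $s_i=1/2$ and $\RRS_i=1$. So neither share dominates the other.
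\end{example}

\begin{example}\label{ex:droop}
Suppose there are $m$ private goods, each worth $1$ to everyone. Then $\lambda(v_i,b_i)=1-b_i$ and $s_i=b_i(m+1)-1$. Rounded up, this is the number of seats that the Droop quota guarantees in apportionment. If $b_i=k_i/(m+1)$ for positive integers $k_i$, then giving every agent strictly more than $s_i$ would take $\sum_ik_i=m+1$ goods.
\end{example}

\begin{proposition}\label{prop:safe}
Every outcome $W$ with $u_i(W)\geq s_i$ satisfies Prop1 for agent $i$.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda(v_i,b_i)$, and let $\pi\colon G_i\to W$ be the bijection from (M2). Suppose first that $u_i(a)-u_i(\pi(a))\geq\lambda$ for some $a\in G_i$. Swapping $\pi(a)$ for $a$ then gives agent $i$ at least $s_i+\lambda=\Prop_i$.

Otherwise, $u_i(\pi(a))\geq\pos{u_i(a)-\lambda}$ for all $a\in G_i$, because utilities are nonnegative. Summing over $a$ and using \eqref{eq:level} gives $u_i(W)\geq\Prop_i$, so no change is needed.
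\end{proof}

\section{Meeting All Quotas}\label{sec:quotas}

In this section, we construct a schedule in two steps. We first meet all safe shares. We then make room for the agents whose round robin share is larger.

\subsection{The Minimum Load Rule}

We hand out the turns in order. For each agent, we track the smallest entitlement to the remaining turns whose safe share covers what she still needs.

\begin{definition}
Let $v$ be a value sequence and $D$ a real number, called the \emph{demand}. We set $\load(v,D)=0$ if $D\leq0$, and $\load(v,D)=\infty$ if $D>R(v)$. Otherwise,
\[
\load(v,D)=\min\{b\in[0,1]:s(v,b)\geq D\}.
\]
\end{definition}

The inequality $s(v,b)\geq D$ holds exactly if $\mu=bR(v)-D$ is nonnegative and satisfies $\sum_t\pos{v(t)-\mu}\leq bR(v)$. For $0<D\leq R(v)$, equation~\eqref{eq:prefix} therefore gives
\begin{equation}\label{eq:load}
\load(v,D)=\frac1{R(v)}\max\Bigl\{D,\ \max_{j\geq1}\frac{V_j+jD}{j+1}\Bigr\}\in(0,1].
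\end{equation}

The \emph{Minimum Load Rule} starts with the demands $D_i=s(v_i,b_i)$. Giving the current turn to agent $w$ lowers $D_w$ by the first entry of her sequence, after which the first entry of every sequence is deleted. The rule always picks an agent $w$ for whom the resulting total load $\sum_i\load(v_i,D_i)$ is smallest.

\begin{theorem}\label{thm:load}
Let $v_1,\dots,v_n$ be value sequences of equal length, and let $b_1,\dots,b_n>0$ sum to $1$. The Minimum Load Rule returns, in polynomial time, a schedule with $\sum_{t\in T_i}v_i(t)\geq s(v_i,b_i)$ for all $i\in N$.
\end{theorem}

The proof rests on the following lemma. Informally, if an agent with entitlement $b$ wins the next turn with probability $b$, then the entitlement she needs does not grow in expectation.

\begin{lemma}\label{lem:step}
Let $v$ be a value sequence, let $b\in(0,1)$, and suppose that $s=s(v,b)>0$. Let $v'$ be $v$ without its first entry. Then there are $b^\win,b^\lose\in[0,1]$ such that
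\begin{enumerate}
\item[(i)] $b\cdot b^\win+(1-b)\cdot b^\lose\leq b$;
\item[(ii)] $s(v',b^\win)\geq s-v(1)$;
\item[(iii)] $s(v',b^\lose)\geq s$, or else $b^\lose=1$ and the inequality in (i) is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
We abbreviate
\[
R=R(v),\quad R'=R(v'),\quad P=bR,\quad Q=(1-b)R,\quad \lambda=\lambda(v,b),\quad e=v(1)-\lambda.
\]
Since $s=P-\lambda>0$ and $b<1$, both $P$ and $Q$ are positive. By \eqref{eq:level}, this forces $e>0$ and $\lambda>0$. Removing the first term from each sum in \eqref{eq:level} gives
\begin{equation}\label{eq:tails}
\sum_{t\geq2}\pos{v(t)-\lambda}=P-e
\qquad\text{and}\qquad
\sum_{t\geq2}\min\{v(t),\lambda\}=Q-\lambda.
\end{equation}
In particular, $e\leq P$ and $\lambda\leq Q$, where $\lambda=Q$ holds if and only if $R'=0$.

Suppose that $R'=0$. Then $P>\lambda=Q$, so $b>1/2$. We take $b^\win=0$ and $b^\lose=1$. Inequality (i) is strict, which also gives (iii). Statement (ii) holds because $s(v',0)=0$ and $s\leq R=v(1)$.

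From now on, let $R'>0$. We set
\[
x=\frac{e\lambda}{P},\qquad y=\frac{e\lambda}{Q},\qquad P^\win=P-v(1)+x,\qquad P^\lose=P-y.
\]
The two corrections cancel in expectation, as $bx=e\lambda/R=(1-b)y$. Hence
\begin{equation}\label{eq:mean}
bP^\win+(1-b)P^\lose=P-b\,v(1)=bR'.
\end{equation}
Using $v(1)=e+\lambda$ and $R'=P+Q-e-\lambda$, we also get
\begin{equation}\label{eq:factor}
P^\win=\Bigl(1-\frac{\lambda}{P}\Bigr)(P-e)
\qquad\text{and}\qquad
R'-P^\lose=\Bigl(1-\frac{e}{Q}\Bigr)(Q-\lambda).
\end{equation}

\emph{Winning the turn.} Let $b^\win=P^\win/R'$. By \eqref{eq:tails} and \eqref{eq:factor}, we have $0\leq P^\win\leq P-e\leq R'$, so $b^\win\in[0,1]$. Every $z\in[0,e]$ satisfies $x\geq z\lambda/P$, and therefore $\pos{z-x}\leq(1-\lambda/P)z$. We apply this to $z=\pos{v(t)-\lambda}$, which is at most $e$ because $v$ is nonincreasing. This yields
\[
\sum_{t\geq2}\pos{v(t)-(\lambda+x)}\leq\Bigl(1-\frac\lambda P\Bigr)(P-e)=P^\win.
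\]
Thus $\lambda(v',b^\win)\leq\lambda+x$, and so $s(v',b^\win)\geq P^\win-\lambda-x=s-v(1)$. This proves (ii).

\emph{Losing the turn, case $e\leq Q$.} Let $b^\lose=P^\lose/R'$. It is nonnegative since $y\leq e\leq P$, and it is at most $1$ by \eqref{eq:factor}. Inequality (i) follows from \eqref{eq:mean}. Consider $\mu=\lambda-y=(1-e/Q)\lambda\geq0$. For every $t$, we have $\min\{v(t),\mu\}\geq(1-e/Q)\min\{v(t),\lambda\}$. With \eqref{eq:tails} and \eqref{eq:factor}, we obtain
\[
\sum_{t\geq2}\pos{v(t)-\mu}=R'-\sum_{t\geq2}\min\{v(t),\mu\}\leq R'-\Bigl(1-\frac eQ\Bigr)(Q-\lambda)=P^\lose.
\]
Thus $\lambda(v',b^\lose)\leq\mu$, and so $s(v',b^\lose)\geq P^\lose-\mu=s$. This proves (iii).

\emph{Losing the turn, case $e>Q$.} Since $R'>0$, we have $Q>\lambda$. Then \eqref{eq:factor} shows that $P^\lose/R'>1$. We take $b^\lose=1$. By \eqref{eq:mean} and $b<1$, inequality (i) holds strictly, which proves (iii) as well.
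\end{proof}

The theorem now follows by averaging over the possible winners of each turn.

\begin{proof}[Proof of Theorem~\ref{thm:load}]
We show that the total load never exceeds $1$. At the start, the load of each agent $i$ is at most $b_i$. Now consider any turn, and suppose that the total load before it is at most $1$. Call an agent \emph{active} if her current demand is positive. Inactive agents keep load $0$. It suffices to find one winner for whom the total load stays at most $1$.

If no agent is active, then any winner works. If exactly one is active, we give her the turn. Her load is finite, so her demand is at most the total of her sequence. Both numbers drop by the same amount, and her load remains at most $1$.

Suppose that the set $K$ of active agents has at least two members. We scale their loads up to numbers $c_i\in(0,1)$ with $\sum_{i\in K}c_i=1$. For the current sequences and demands, we then have $s(v_i,c_i)\geq D_i>0$. Lemma~\ref{lem:step} provides numbers $c_i^\win$ and $c_i^\lose$. For $w\in K$, let
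\[
S_w=c_w^\win+\sum_{i\in K\setminus\{w\}}c_i^\lose.
\]
By (i),
\[
\sum_{w\in K}c_wS_w=\sum_{i\in K}\bigl(c_i\,c_i^\win+(1-c_i)\,c_i^\lose\bigr)\leq\sum_{i\in K}c_i=1.
\]
Choose $w$ with minimum $S_w$. Then $S_w\leq1$, and $S_w<1$ if (i) is strict for some agent. Hence the second alternative of (iii) cannot hold for any $i\neq w$, as it would imply both $S_w<1$ and $S_w\geq c_i^\lose=1$. We give the turn to $w$. By (ii), her new load is at most $c_w^\win$. By (iii), the new load of each other active agent $i$ is at most $c_i^\lose$. The new total load is thus at most $S_w\leq1$.

After the last turn, all sequences are empty and all loads are finite. So no demand is positive, which is the claimed guarantee.

Finally, each turn requires $O(n)$ evaluations of \eqref{eq:load}. Every demand is an initial safe share minus a sum of input values, so all numbers have polynomial size.
\end{proof}

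\subsection{Making Room for Round Robin Shares}

An agent obtains her round robin share if she holds at least $\floor{b_it}$ of the first $t$ turns, for every $t$. This is the lower quota condition of apportionment \citep{BY01}. Meeting it carelessly can harm the other agents. In Table~\ref{tab:intro}, the odd turns meet Bob's lower quota, but the remaining turns are worth only $4$ to Ann. The cause is that Bob is overrepresented among the early turns.

We prevent this by elimination, a device also used by \citet{BLMNP26}. Let $A\subseteq N$, and let $\beta=\sum_{i\in A}b_i$. At first, all turns are \emph{reserved} for $A$. For $t=1,\dots,m$, we delete turn $t$ from the reserve if more than $\beta t$ of the first $t$ turns are currently reserved. Let $X$ be the final reserve. By induction on $t$,
\begin{equation}\label{eq:reserve}
|X\cap[t]|=\floor{\beta t}\qquad\text{for all }t\in[m].
\end{equation}
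The next theorem shows that this reserve is large enough for $A$ and leaves enough for everyone else.

\begin{theorem}\label{thm:mixed}
For every $A\subseteq N$, one can compute in polynomial time a schedule such that
\begin{itemize}
\item each $i\in A$ has at least $\floor{b_im}$ turns, and $\sum_{t\in T_i}v_i(t)\geq\RRS_i$;
\item each $i\notin A$ has $\sum_{t\in T_i}v_i(t)\geq s_i$.
\end{itemize}
\end{theorem}

\begin{proof}
We first distribute $X$. For each $i\in A$ and each $j\in[\floor{b_im}]$, create a \emph{claim} of agent $i$ with deadline $\ceil{j/b_i}$. The number of claims with deadline at most $t\in[m]$ is
\[
\sum_{i\in A}\floor{b_it}\leq\floor{\beta t}=|X\cap[t]|.
\]
Sort the claims by deadline, and give the $r$-th turn of $X$ to the owner of the $r$-th claim. By the inequality above, every claim receives a turn no later than its deadline. Since $v_i$ is nonincreasing, each $i\in A$ obtains at least $\RRS_i$. Any unused turns of $X$ are assigned arbitrarily.

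If $A=N$, we are done. Otherwise $\beta<1$, and we distribute $Y=[m]\setminus X$ among the remaining agents. For $i\notin A$, let $\tilde v_i$ be the subsequence of $v_i$ indexed by $Y$, and let $\tilde b_i=b_i/(1-\beta)$. These entitlements sum to $1$. By \eqref{eq:reserve}, we have $|Y\cap[t]|\geq(1-\beta)t$. Setting $v_i(m+1)=0$ and summing by parts, we get
\[
R(\tilde v_i)=\sum_{t=1}^m\bigl(v_i(t)-v_i(t+1)\bigr)\,|Y\cap[t]|
\geq(1-\beta)\sum_{t=1}^m\bigl(v_i(t)-v_i(t+1)\bigr)\,t=(1-\beta)R(v_i).
\]
Hence $\tilde b_iR(\tilde v_i)\geq b_iR(v_i)$. For $\lambda=\lambda(v_i,b_i)$, it follows that
\[
\sum_{t\in Y}\pos{v_i(t)-\lambda}\leq b_iR(v_i)\leq\tilde b_iR(\tilde v_i).
\]
So $\lambda(\tilde v_i,\tilde b_i)\leq\lambda$, and therefore $s(\tilde v_i,\tilde b_i)\geq b_iR(v_i)-\lambda=s_i$. Applying Theorem~\ref{thm:load} to the sequences $\tilde v_i$ and entitlements $\tilde b_i$ completes the schedule.
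\end{proof}

\section{Combining Fairness and Efficiency}\label{sec:combining}

We now return to the question of \citet{CFS17}. Define the \emph{quota} of agent $i$ as
\[
q_i=\max\{\RRS_i,\,s_i\}.
\]

\subsection{A Composite Rule}

The rule Adams-AV of \citet{BLMNP26} first maximizes the number of represented voters and then breaks ties by a welfare score. Our rule has the same shape, with an agent counted as represented once she reaches her quota.

\begin{definition}
The \emph{Quota-First Rule} takes the outcomes $W$ that maximize $|\{i\in N:u_i(W)\geq q_i\}|$. Among them, it returns those that maximize $\sum_{i\in N}u_i(W)$.
\end{definition}

\begin{theorem}\label{thm:main}
For all entitlements and every matroid constraint, each outcome returned by the Quota-First Rule satisfies RRS, Prop1, and PO. Moreover, one can compute in polynomial time an outcome $W_0$ such that $W_0$ and all outcomes that Pareto dominate it satisfy RRS and Prop1.
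\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:mixed} to $A=\{i\in N:\RRS_i\geq s_i\}$, and let $W_0$ be the outcome produced by the resulting schedule. By Observation~\ref{obs:schedule}, we have $u_i(W_0)\geq q_i$ for all $i\in N$. Every outcome that meets all quotas satisfies RRS by definition and Prop1 by Proposition~\ref{prop:safe}. Pareto improvements keep all quotas met, which proves the second statement.

Since $W_0$ exists, the first stage of the rule retains exactly the outcomes that meet all quotas. So every returned outcome $W$ satisfies RRS and Prop1. An outcome that Pareto dominates $W$ would also pass the first stage and would have a larger sum of utilities. Hence $W$ satisfies PO.
\end{proof}

The proof works for any second-stage objective that is strictly increasing in each agent's utility. For instance, dividing each nonzero utility function $u_i$ by $\Prop_i$ makes the rule independent of the scales on which utilities are reported.

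For committee elections, where any $m$ alternatives form an outcome, one can say more. An agent with $\ell$ turns then obtains at least the value of her $\ell$ best alternatives. By Theorem~\ref{thm:mixed}, we may therefore replace $\RRS_i$ by the larger benchmark $v_i(1)+\dots+v_i(\floor{b_im})$, both in the quotas and in Theorem~\ref{thm:main}.

\subsection{Limits of the Combination}\label{sec:limits}

An outcome is \emph{fractionally} Pareto optimal if no lottery over outcomes dominates it in expected utility. For private goods, this property is compatible with Prop1 \citep{BK19,AMS20}. It cannot replace PO in Theorem~\ref{thm:main}.

\begin{example}
Two agents divide two large and two small private goods. Their values are $(3,3,1,1)$ and $(2,2,1,1)$. With equal entitlements, their round robin shares are $4$ and $3$. If agent~$1$ receives $x$ large and $y$ small goods, RRS requires $3x+y\geq4$ and $2x+y\leq3$. The only solution with $x,y\in\{0,1,2\}$ is $x=y=1$, which gives the utilities $(4,3)$. A lottery with expectations $x=4/3$ and $y=0$ gives $(4,10/3)$.
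\end{example}

Next, we consider computation. \citet{CFS17} showed that achieving RRS and PO is NP-hard for public decisions. For private goods, they gave a polynomial-time algorithm for PO together with a share weaker than RRS. For RRS itself, hardness persists even with two agents.

\begin{proposition}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds an outcome satisfying RRS and PO, even for private goods and two agents with equal entitlements.
\end{proposition}

\begin{proof}
Given positive integers $a_1,\dots,a_r$, it is NP-complete to decide whether two disjoint nonempty index sets have the same sum \citep{WY92}. Equivalently, we ask for a nonzero $z\in\{-1,0,1\}^r$ with $a\cdot z=0$.

For each $j\in[r]$, create two copies of a good worth $a_j$ to agent~$1$ and $2^ra_j+p_j$ to agent~$2$, where $p_j=2^{j-1}$. Each agent's round robin share is her value for one copy of every good. Describe an outcome by $z\in\{-1,0,1\}^r$, where agent~$1$ receives $1+z_j$ copies of good $j$. The agents' utilities minus their round robin shares are then
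\[
a\cdot z\qquad\text{and}\qquad-2^r(a\cdot z)-p\cdot z.
\]
Since $|p\cdot z|<2^r$, RRS holds if and only if $a\cdot z=0$ and $p\cdot z\leq0$.

In a no-instance, every RRS outcome therefore has $z=0$. In a yes-instance, take $z\neq0$ with $a\cdot z=0$. The $p_j$ are distinct powers of two, so $p\cdot z\neq0$. Replacing $z$ by $-z$ if needed, we get $p\cdot z<0$. This outcome Pareto dominates all outcomes with $z=0$. Thus an outcome satisfying RRS and PO has $z\neq0$ exactly in the yes-instances.
\end{proof}

\section{Conclusion and Research Directions}

We showed that the round robin share, proportionality up to one issue, and Pareto optimality can always be satisfied together. The safe share turns Prop1 into a utility threshold. The Minimum Load Rule meets these thresholds, and a cap on the early turns of the remaining agents adds RRS. Once all fairness requirements are thresholds, a composite rule provides efficiency.

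Several questions remain. Our hardness proof relies on RRS, so it does not settle whether Prop1 and PO alone can be achieved in polynomial time for public decisions. It also uses large numbers, which leaves room for a pseudopolynomial algorithm for RRS and PO with private goods. Our quotas protect individual agents, and it would be useful to know which guarantees for groups can be added to them. Finally, both (M1) and (M2) fail for matchings and for projects with costs, so these constraints call for a different threshold.

\end{document}
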